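# Bounded classes have bounded primitives: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kędra proved that a closed form on a closed manifold which represents a bounded cohomology class has a bounded primitive on the universal cover. The known proofs quote Gromov's theorem that simply connected spaces have no bounded cohomology. We give a short proof from first principles, valid in every degree. Gromov's theorem is obtained by an induction on the degree, using that the cones over a simplex form a space homotopy equivalent to the loop space. The primitive is then given by an explicit formula. Kędra's isoperimetric characterisation and his non-amenability theorem follow in a few lines each.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold. Let $p\colon\widetilde M\to M$ be its universal cover, with the lifted metric and deck group $\Gamma$. Following Gromov [G2], a closed form $\omega$ on $M$ is *$\tilde d$-bounded* if $\tilde\omega=p^*\omega$ is the differential of a bounded smooth form. A $\tilde d$-bounded symplectic form is called *hyperbolic*.

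All cochains are real. A singular cochain $c$ is *bounded* if $\|c\|=\sup_\sigma|c(\sigma)|$ is finite. For a form $\omega$, we write $I\omega$ for the cochain $\sigma\mapsto\int_\sigma\omega$ on smooth singular simplices.

**Theorem 1** (Kędra [K, Theorem 2.1]). *Let $\omega$ be a closed $k$-form on $M$, $k\ge1$, whose class is represented by a bounded singular cocycle. Then $\omega$ is $\tilde d$-bounded. In particular, a symplectic form representing a bounded class is hyperbolic.*

We deduce this from two statements, proved in full in Sections 2 and 3.

**Proposition 2.** *For each $k\ge1$ there is a constant $K_k$ with the following property. On any path-connected space with amenable fundamental group, every bounded singular $k$-cocycle $c$ equals $\delta b$ for a cochain $b$ with $\|b\|\le K_k\|c\|$.*

**Lemma 3.** *Let $\omega$ be a closed $k$-form on $M$, $k\ge 1$. Suppose that $I\tilde\omega=\delta a$, where $a$ is a cochain on the smooth simplices of $\widetilde M$ that is bounded on each $\Gamma$-orbit. Then $\omega$ is $\tilde d$-bounded.*

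*Proof of Theorem 1.* By hypothesis there are a bounded cocycle $c$ and a cochain $h$ on $M$ with $I\omega=c+\delta h$ on smooth simplices. Proposition 2, applied to $\widetilde M$, gives $p^*c=\delta b$ with $b$ bounded. The cochain $p^*h$ is constant on orbits, so Lemma 3 applies to $a=b+p^*h$. ∎

### Previous proofs

Kędra quotes Gromov's vanishing theorem [G1], which is essentially Proposition 2. He then passes to forms using a smooth triangulation, Whitney forms and the simplicial de Rham theorem. Milizia [Mi] also quotes Gromov's theorem, and passes to forms by proving an $\ell^\infty$ de Rham theorem, which contains Lemma 3. The most recent account I know, by Maruyama [Ma, Propositions 2.12 and 2.13], quotes both results.

The difficulty lies in the quoted vanishing theorem. It is already present in Theorem 1 when $M$ is simply connected, since the theorem then says that all bounded classes of positive degree in $H^*(M;\mathbb R)$ are zero. The existing proofs of the vanishing theorem use one of the following:

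- complete and minimal multicomplexes (Gromov [G1], Frigerio–Moraschini [FM]);
- a tower of principal bundles with topological abelian structure groups, killing the homotopy groups one at a time (Ivanov [I1]);
- simplicial Postnikov systems (Ivanov [I2]);
- a Serre spectral sequence for bounded cohomology with seminormed local coefficients, together with the Moore–Postnikov tower (Li–Moraschini–Raptis [LMR]). This is the simplest proof I know of.

### What is new

The statements are known. The contribution is the proof, above all that of Proposition 2, which to my knowledge is new.

The earlier arguments decompose the space according to its homotopy groups. We induct instead on the degree of the cocycle, for all spaces at once. No multicomplex, tower, Eilenberg–MacLane space, spectral sequence or group cohomology appears. Beyond basic facts about mapping spaces, we use only that $\pi_2$ is abelian and that abelian groups have invariant means.

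Lemma 3 is proved by writing down the primitive. This needs a tubular neighbourhood and a partition of unity, but no triangulation and no version of de Rham's theorem.

Several ingredients are classical. Induction through loop spaces goes back to Serre [Se]. The operators $\delta',\delta''$ below are a small substitute, for the path fibration, for the double complex of Dress [D] used in [LMR]. Averaging over abelian groups is also the key to [G1, I1]. The map $\lambda$ in Section 3 is the standard map from Alexander–Spanier cochains to forms [CM, §1], and the first term of our primitive is the Whitney-type sum used in [K].

## 2. Proof of Proposition 2

A group $G$ is *amenable* if there is a linear functional $\mu$ on $\ell^\infty(G)$, invariant under right translations, with $\|\mu\|=\mu(1)=1$. Abelian groups are amenable, by the Markov–Kakutani fixed point theorem. If $G$ acts transitively on the left on a set $Z$, then a bounded function $f$ on $Z$ has an *average* $\mu(\gamma\mapsto f(\gamma z))$, which does not depend on $z\in Z$.

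Let $X$ be path-connected with $G=\pi_1(X,x_0)$ amenable, and let $c$ be a bounded $k$-cocycle on $X$. Assume the proposition for all spaces in degrees $1,\dots,k-1$. For $k=1$ this assumes nothing.

If we could choose a cone over every simplex, compatibly with faces, then evaluating $c$ on the cones would give a bounded primitive. In general there is no such choice. We will instead correct $c$ until its value is unchanged by deformations of the cone, and then average.

### Step 1. The space of cones

Denote the vertices of the standard simplex by $e_0,e_1,\dots$. For a singular $m$-simplex $\sigma$ in $X$, put
$$F_\sigma=\{\tau\colon\Delta^{m+1}\to X \mid \tau(e_0)=x_0,\ \partial_0\tau=\sigma\},$$
with the compact-open topology.

The simplex $\Delta^{m+1}$ strongly deformation retracts onto $[e_0,e_1]\cup[e_1,\dots,e_{m+1}]$. So restriction to the first edge $[e_0,e_1]$ is a homotopy equivalence from $F_\sigma$ to the space of paths from $x_0$ to $\sigma(e_0)$. In particular $F_\sigma\simeq\Omega X$. This has two consequences.

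**(A)** *Every path component of $F_\sigma$ has abelian fundamental group*, namely $\pi_2(X)$.

**(B)** *The group $G$ acts transitively on $\pi_0F_\sigma$, and the face maps $\partial_{j+1}\colon\pi_0F_\sigma\to\pi_0F_{\partial_j\sigma}$ are equivariant.*

In (B), $\pi_0F_\sigma$ is the set of homotopy classes of paths from $x_0$ to $\sigma(e_0)$, and $G$ acts by attaching loops at the start. For $j\ge1$ the map $\partial_{j+1}$ leaves the path unchanged. For $j=0$ it attaches the first edge of $\sigma$ at the end, up to homotopy. Both commute with the action.

### Step 2. A simplex of cones is a simplex of $X$

For $0\le q\le n$, let $T^n_q$ be the set of singular $n$-simplices of $X$ that send the whole face $[e_0,\dots,e_q]$ to $x_0$. On $T^n_q$, split the coboundary into two parts:
$$\delta'f(\tau)=\sum_{i\le q}(-1)^if(\partial_i\tau),\qquad \delta''f(\tau)=\sum_{i>q}(-1)^if(\partial_i\tau)\qquad(\tau\in T^n_q).$$
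Here $\delta'$ is applied to functions on $T^{n-1}_{q-1}$, where $T^{n-1}_{-1}$ means all $(n-1)$-simplices, and $\delta''$ is applied to functions on $T^{n-1}_q$. The pairwise cancellation that proves $\delta\delta=0$ gives
$$\delta''\delta''=0,\qquad \delta'\delta''=-\delta''\delta'.\tag{1}$$

The map
$$\Delta^q\times\Delta^{m+1}\to\Delta^{q+m+1},\qquad (s,t)\mapsto(t_0s_0,\dots,t_0s_q,\,t_1,\dots,t_{m+1})$$
is a quotient map. Its only effect is to forget $s$ where $t_0=0$. By the exponential law, a singular $q$-simplex of $F_\sigma$ is therefore the same thing as an element of $T^{q+m+1}_q$ whose last $m$-dimensional face is $\sigma$. This identification respects $\partial_0,\dots,\partial_q$. Hence:

**(C)** *For $q<n$, a function on $T^n_q$ is a family of singular $q$-cochains on the spaces $F_\sigma$ with $\dim\sigma=n-q-1$, and $\delta'$ is their coboundary.*

For $q=n$, the set $T^n_n$ contains only the constant simplex, and $\delta'$ is the coboundary of a point.

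### Step 3. Correcting the cocycle

For $q=k,k-1,\dots,0$ we construct a bounded function $f_q$ on $T^k_q$ such that
$$\delta'f_q=0\ \text{ on }T^{k+1}_{q+1},\qquad \delta''f_q=\delta''c\ \text{ on }T^{k+1}_q.\tag{2}$$
Start with $f_k=c|_{T^k_k}$, which satisfies (2).

Suppose $f_q$ is given and $q\ge1$. We claim that $f_q=\delta'g$ for a bounded function $g$ on $T^{k-1}_{q-1}$.

- If $q=k$, then $f_q$ is a cocycle of positive degree on a point. So $g$ exists, with $\|g\|\le\|f_q\|$.
- If $q<k$, then by (C), $f_q$ is a family of bounded $q$-cocycles on the spaces $F_\sigma$. By (A), the induction hypothesis applies to every path component of every $F_\sigma$, always with the same constant. So $g$ exists, with $\|g\|\le K_q\|f_q\|$.

Put
$$f_{q-1}=c-\delta''g\quad\text{on }T^k_{q-1}.$$
Then $\delta''f_{q-1}=\delta''c$ by (1). On $T^{k+1}_q$, (1) and (2) give
$$\delta'f_{q-1}=\delta'c+\delta''\delta'g=\delta'c+\delta''f_q=\delta'c+\delta''c=\delta c=0.$$
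So $f_{q-1}$ satisfies (2).

At each of the $k$ steps, $\|f_{q-1}\|\le\|c\|+k\|g\|$. Hence $\|f_0\|\le K_k\|c\|$ for a constant $K_k$ depending only on $k$.

### Step 4. Averaging

Let $\rho$ be a $(k-1)$-simplex of $X$. By (C), the equation $\delta'f_0=0$ says that $f_0$ is constant on each path component of $F_\rho$. Define $b(\rho)$ to be the average of $f_0$ over the transitive $G$-set $\pi_0F_\rho$. Then $\|b\|\le K_k\|c\|$.

Now let $\sigma$ be a $k$-simplex and let $\tau\in F_\sigma\subset T^{k+1}_0$. Since $\delta c(\tau)=0$, (2) gives
$$c(\sigma)=-\delta''c(\tau)=-\delta''f_0(\tau)=\sum_{j=0}^k(-1)^jf_0(\partial_{j+1}\tau).$$
Average this identity over $\pi_0F_\sigma$. By (B), the result is
$$c(\sigma)=\sum_{j=0}^k(-1)^jb(\partial_j\sigma)=\delta b(\sigma).\qquad ∎$$

## 3. Proof of Lemma 3

We regard $a$ as a function of the vertices of a small simplex, replace it by a smooth function with the same coboundary, and differentiate.

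### Small simplices

Embed $M$ in $\mathbb R^N$, and let $r$ be a smooth retraction of a neighbourhood onto $M$. Let $x=(x_0,\dots,x_q)$ be a tuple of points of $\widetilde M$ of diameter less than $\varepsilon$, and write $y_i=p(x_i)$. For a sufficiently small fixed $\varepsilon>0$, the simplex $t\mapsto r(\sum t_iy_i)$ is defined and has a unique lift $\langle x\rangle$ with vertices $x_0,\dots,x_q$. This construction commutes with faces and with $\Gamma$.

Put $a(x)=a(\langle x\rangle)$ and
$$J(x_0,\dots,x_k)=\int_{\langle x\rangle}\tilde\omega=\int_{\Delta^k}(r^*\omega)_{\sum t_iy_i}(y_1-y_0,\dots,y_k-y_0)\,dt_1\cdots dt_k.\tag{3}$$
The function $J$ is smooth and $\Gamma$-invariant. It satisfies $J=\delta a$, where the face $\partial_j$ of a tuple omits its $j$-th entry.

### Smoothing

Cover $M$ by finitely many evenly covered balls of radius less than $\varepsilon/4$, with distinct centres. Lift a subordinate smooth partition of unity sheet by sheet. This gives a $\Gamma$-equivariant partition of unity $(\varphi_w)_{w\in V}$ on $\widetilde M$, indexed by the set $V$ of lifts of the centres.

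For tuples $v\in V^{q+1}$ and $x\in\widetilde M^{q+1}$, define a weight and a formal prism:
$$\Phi_v(x)=\prod_{i=0}^q\varphi_{v_i}(x_i),\qquad \Pi(v,x)=\sum_{i=0}^q(-1)^i(v_0,\dots,v_i,x_i,\dots,x_q).$$
For $x\in\widetilde M^k$ of diameter less than $\varepsilon/2$, put
$$A(x)=\sum_{v\in V^k}\Phi_v(x)\,\big[\,a(v)+J(\Pi(v,x))\,\big].\tag{4}$$
Only terms of nonzero weight are included, and all tuples in these terms have diameter less than $\varepsilon$. The function $A$ is smooth, because the sum is locally finite and $a(v)$ does not depend on $x$.

We claim that $\delta A=J$ near the diagonal. For $(k+1)$-tuples $v$ and $x$, the usual prism identity [H, proof of Theorem 2.10] reads
$$\partial\Pi(v,x)+\sum_j(-1)^j\Pi(\partial_jv,\partial_jx)=(x)-(v).$$
Applying $J=\delta a$, which vanishes on boundaries, we obtain
$$\sum_j(-1)^j\big[\,a(\partial_jv)+J(\Pi(\partial_jv,\partial_jx))\,\big]=J(x).$$
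Multiply by $\Phi_v(x)$ and sum over $v$. The $j$-th bracket does not involve $v_j$, and $\sum_{v_j}\varphi_{v_j}(x_j)=1$. So the result is $\sum_j(-1)^jA(\partial_jx)=J(x)$, as claimed.

### Differentiating

For a smooth function $f$ near the diagonal of $\widetilde M^{q+1}$, define a $q$-form in local coordinates by
$$(\lambda f)_z=\sum_{i_1,\dots,i_q}\frac{\partial^qf}{\partial x_1^{i_1}\cdots\partial x_q^{i_q}}(z,\dots,z)\;dz^{i_1}\wedge\dots\wedge dz^{i_q}.$$
This does not depend on the coordinates, since each of $x_1,\dots,x_q$ is differentiated only once. We need two identities.

- **$\lambda\delta=d\lambda$.** For a product $f=u_0(x_0)\cdots u_q(x_q)$ we have $\lambda f=u_0\,du_1\wedge\dots\wedge du_q$, and both $\lambda\delta f$ and $d\lambda f$ equal $du_0\wedge\dots\wedge du_q$. For general $f$, both sides at $z$ depend only on a Taylor polynomial of $f$ at $(z,\dots,z)$, which is a sum of such products.
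- **$\lambda J=\tilde\omega$.** Differentiate (3) once in each of $x_1,\dots,x_k$, in directions $\xi_1,\dots,\xi_k$. On the diagonal, the only surviving term is the one in which every argument $y_i-y_0$ has been differentiated. It equals $\tilde\omega(\xi_1,\dots,\xi_k)/k!$, which gives the identity.

Thus the smooth form $\alpha=\lambda A$ satisfies $d\alpha=\lambda\delta A=\lambda J=\tilde\omega$. By (4),
$$\alpha=\sum_{v\in V^k}a(v)\,\varphi_{v_0}\,d\varphi_{v_1}\wedge\dots\wedge d\varphi_{v_{k-1}}\;+\;\alpha_0,$$
where $\alpha_0$ comes from the terms involving $J$.

The form $\alpha_0$ is $\Gamma$-invariant, so it is bounded because $M$ is compact. The tuples $v$ contributing to the first sum have diameter less than $\varepsilon$. They therefore fall into finitely many $\Gamma$-orbits, and their coefficients $a(v)$ are uniformly bounded. By equivariance and compactness, the norms $|d\varphi_w|$ and the number of nonzero terms at a point are uniformly bounded too. Hence $\alpha$ is bounded. ∎

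This completes the proof of Theorem 1.

## 4. The other two main results of [K]

Kędra derives the next theorem from a theorem of Sikorav [Si]. Here it follows from Lemma 3 and a form of Mañé's action potential, a device familiar from magnetic flows (compare [BP]). Write $L$ for length.

**Theorem 4** ([K, Theorem 4.1]). *A closed $2$-form $\omega$ on $M$ is $\tilde d$-bounded if and only if there is a constant $C$ such that $|\int_{D^2}f^*\omega|\le C\,L(f|_{\partial D^2})$ for every smooth map $f\colon D^2\to M$.*

*Proof.* If $\omega$ is $\tilde d$-bounded, lift $f$ to $\widetilde M$ and apply Stokes' theorem.

Conversely, assume the inequality. Applied to discs with constant boundary, it shows that $\tilde\omega$ vanishes on $\pi_2(\widetilde M)\cong H_2(\widetilde M;\mathbb Z)$. So $\tilde\omega=d\beta$ for some $1$-form $\beta$. Every piecewise smooth loop $\ell$ in $\widetilde M$ bounds a smooth disc after reparametrisation, so $|\int_\ell\beta|\le C\,L(\ell)$.

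Fix $o\in\widetilde M$ and put
$$u(x)=\inf_\eta\Big(C\,L(\eta)+\int_\eta\beta\Big),$$
where $\eta$ runs over the piecewise smooth paths from $o$ to $x$. The infimum is finite: close up $\eta$ by a fixed path from $x$ to $o$ and use the inequality for loops.

Let $\sigma$ be a smooth path from $x$ to $y$. Appending $\sigma$ to paths ending at $x$, and its reverse to paths ending at $y$, gives
$$\Big|\int_\sigma\beta-u(y)+u(x)\Big|\le C\,L(\sigma).$$
So $a=I\beta-\delta u$ is bounded on each $\Gamma$-orbit, and $\delta a=I\tilde\omega$. Lemma 3 applies. ∎

The last result needs only the standard averaging argument of Gersten (see [Mi]), which we include for completeness.

**Theorem 5** ([K, Theorem 6.7]). *A closed manifold $M$ of dimension $2n>0$ with a hyperbolic symplectic form $\omega$ has non-amenable fundamental group.*

*Proof.* Let $\tilde\omega=d\alpha$ with $\alpha$ bounded, and suppose $\Gamma$ is amenable. For a smooth $1$-simplex $\sigma$ in $M$, the cochain $I\alpha$ is bounded on the transitive $\Gamma$-set of lifts of $\sigma$. Let $h(\sigma)$ be its average. Averaging Stokes' formula gives $\delta h=I\omega$. So $[\omega]=0$, contradicting $\int_M\omega^n\ne0$. ∎
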